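\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[textwidth=16.45cm, textheight=21.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remk*}{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\uu{\mathcal{U}}
\def\aug{{\rm aug}}
\newcommand{\ad}[1]{\underline{#1}}

\begin{document}

\title[Normal Complements in Class Three]{Normal Complements in the Integral Group Rings of Nilpotent Groups of Class Three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite nilpotent group of class at most three. We prove that $G$ has a torsion-free normal complement in the group of units of augmentation $1$ of $\zz[G]$. This settles the class three case of a problem of Sehgal. We also construct such a complement for every nilpotent group of odd order and class four.
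\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For a finite group $G$, the units of augmentation $1$ in the integral group ring $\zz[G]$ form a group $\uu_1(\zz[G])$ which contains $G$. A normal subgroup $N$ of $\uu_1(\zz[G])$ is called a normal complement of $G$ if $\uu_1(\zz[G]) = NG$ and $N \cap G = 1$. Equivalently, $N$ is the kernel of a retraction, that is, of a homomorphism $\uu_1(\zz[G]) \to G$ which is the identity on $G$. When $N$ is torsion-free, the retraction embeds every finite subgroup of $\uu_1(\zz[G])$ into $G$, and hence the ring $\zz[G]$ determines $G$.

The question of which groups have a torsion-free normal complement goes back to R.K. Dennis \cite{Den}. Such a complement is known to exist in each of the following cases (see \cite[Chapter~4]{Seh}):
\begin{itemize}
\item[(i)] $G$ is abelian (G. Higman \cite{Hig});
\item[(ii)] $G$ is nilpotent of class two (see R. Sandling \cite{San}, and D.S. Passman and P.F. Smith \cite{PasSmi});
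\item[(iii)] $G$ has an abelian normal subgroup $B$ such that $G/B$ is abelian of exponent dividing $4$ or $6$ (G.H. Cliff, S.K. Sehgal and A.R. Weiss \cite{CSW});
\item[(iv)] $G$ has an abelian normal subgroup $B$ such that $G/B$ is abelian of odd order (\cite{CSW}).
\end{itemize}
More recently, G. Janssens, E. Jespers and O. Schnabel \cite{JJS} showed that the property passes from $G$ to $G \times C_2^m$. In the other direction, K.W. Roggenkamp and L.L. Scott \cite{RogSco} found metabelian groups without a normal complement. In 1993, Sehgal \cite[Problems~29 and 30]{Seh} posed the question for nilpotent groups. Class three is the first case not covered by (i) and (ii), and it is recorded as unknown in the survey of Jespers \cite[Problem~2.4]{Jes}. Groups of class three are metabelian, so (iv) applies to those of odd order. The difficulty lies with $2$-groups for which $G/G'$ has exponent at least $8$.

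In this paper we settle the case of class three.

\begin{thm}
\label{thmA}
If $G$ is a finite nilpotent group of class at most three, then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{thm}

The retraction cannot in general be computed modulo the fourth power of the augmentation ideal. Indeed, E. Rips \cite{Rip} constructed a $2$-group of class three with a nontrivial element congruent to $1$ modulo that power.

For groups of odd order we can go beyond the metabelian case. Write $\gamma_i(G)$ for the terms of the lower central series, so that $\gamma_1(G) = G$ and $\gamma_2(G) = G'$.

\begin{thm}
\label{thmB}
If $G$ is a finite nilpotent group of odd order with $[\gamma_2(G), \gamma_3(G)] = 1$, then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{thm}

We always have $[\gamma_2(G), \gamma_3(G)] \subseteq \gamma_5(G)$, and the Sylow subgroups can be treated separately (Lemma~\ref{lemSylow}). So the two theorems combine as follows.

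\begin{cor}
Let $G$ be a finite nilpotent group of class at most four whose Sylow $2$-subgroup has class at most three. Then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{cor}

Our use of $*$-invariant units was suggested in part by the work of W. Kuo and W.-L. Sun \cite{KuoSun} on the multiplicative Jordan decomposition in $\zz[Q_8 \times C_p]$. Their problem reduces to removing a denominator $2$ from an explicit formula. They remove it by passing to $\zz[G/G']$ and using three facts about the commutative units which arise there: these units are invariant under the classical involution $*$, squaring agrees modulo $2$ with the map induced by $x \mapsto x^2$, and the product of the Galois conjugates of such a unit is $1$. Our problem also has a denominator $2$, because the natural formula for a retraction involves square roots of group elements. We remove it with similar facts. In place of a congruence modulo $2$, we use the integral logarithm of R. Oliver and M.J. Taylor.

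In Section~\ref{sec2}, we reduce the problem to the construction of a homomorphism onto $G'$ which kills certain commutators. In Section~\ref{sec3}, we study $*$-invariant units over an abelian $2$-group $X$ and find a function on $X$ which, for these units, behaves like division by $2$. This function leads to the proof of Theorem~\ref{thmA} in Section~\ref{sec4}. Finally, we prove Theorem~\ref{thmB} in Section~\ref{sec5}, where true square roots are available but $G'$ need not be abelian.

\section{Units in $\zz[G]$ and $\zz[G/G']$}
\label{sec2}

For an element $\alpha$ of a group ring, $\alpha_g$ denotes the coefficient of $g$. We put $\aug(\alpha) = \sum_g \alpha_g$ and $\alpha^* = \sum_g \alpha_g g^{-1}$, and we call $\alpha$ $*$-invariant if $\alpha^* = \alpha$. The commutator of two units is $[u,w] = u w u^{-1} w^{-1}$, and $\zz_p$ is the ring of $p$-adic integers.

We start from two classical results. The first is due to Higman and to Cliff, Sehgal and Weiss, and the second to Berman and Higman.

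\begin{lem}[{see \cite[Section~2, in particular Lemma~(2.10)]{Seh}}]
\label{lemCSW}
Let $X$ be a finite abelian group and let
$$\uu_2(\zz[X]) = \Big\{ v \in \uu_1(\zz[X]) \;\Big|\; \prod_{x \in X} x^{v_x} = 1 \Big\}$$
be the group of units congruent to $1$ modulo the square of the augmentation ideal. Then $\uu_1(\zz[X]) = X \times \uu_2(\zz[X])$. The group $\uu_2(\zz[X])$ is free abelian of finite rank, and all of its elements are $*$-invariant.
\end{lem}

\begin{lem}[{see \cite[Section~1]{Seh}}]
\label{lemBH}
Let $H$ be a finite group and let $u \in \uu_1(\zz[H])$ have finite order. If $u_z \neq 0$ for a central element $z$ of $H$, then $u = z$.
\end{lem}

For nilpotent groups, Lemma~\ref{lemBH} detects every torsion unit in a suitable quotient. From here on we abbreviate $\gamma_i(G)$ to $\gamma_i$.

\begin{lem}
\label{lemTors}
Let $G$ be a finite nilpotent group and let $1 \neq u \in \uu_1(\zz[G])$ have finite order. Then there are $i \geq 1$ and $g \in \gamma_i \setminus \gamma_{i+1}$ such that $u$ and $g$ have the same image in $\zz[G/\gamma_{i+1}]$.
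\end{lem}

\begin{proof}
Let $i \geq 1$ be the largest integer such that $u$ maps to $1$ in $\zz[G/\gamma_i]$. The image of $u$ in $\zz[G/\gamma_{i+1}]$ is not $1$, and its coefficients on the central subgroup $\gamma_i/\gamma_{i+1}$ add up to $1$. By Lemma~\ref{lemBH}, this image is an element of $\gamma_i/\gamma_{i+1}$.
\end{proof}

\begin{lem}
\label{lemSylow}
Let $G$ be a finite nilpotent group. If each Sylow subgroup $P$ of $G$ has a torsion-free normal complement in $\uu_1(\zz[P])$, then $G$ has one in $\uu_1(\zz[G])$.
\end{lem}

\begin{proof}
Let $\pi_P : \zz[G] \to \zz[P]$ be induced by the projection, and let $r_P : \uu_1(\zz[P]) \to P$ be a retraction with torsion-free kernel. Then $u \mapsto \prod_P r_P(\pi_P(u))$ is a retraction onto $G$. Suppose that its kernel contains a torsion unit $u \neq 1$. Then $\pi_P(u) = 1$ for all $P$. Thus the element $g$ of Lemma~\ref{lemTors} maps to $1$ in every $P/\gamma_{i+1}(P)$, which contradicts $g \notin \gamma_{i+1}$.
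\end{proof}

For the rest of this section, $G$ is a finite $p$-group. We put
$$A = G' \quad \text{and} \quad X = G/A,$$
and we write $\alpha \mapsto \overline{\alpha}$ for the natural map $\zz_p[G] \to \zz_p[X]$. Let $\ad{X}$ be the group $X$ written additively; it is a $\zz_p$-module. For $g$ in $G$ or in $X$, the corresponding element of $\ad{X}$ is denoted by $\ad{g}$.

For a normal subgroup $H$ of $G$, let $I(H)$ be the kernel of $\zz_p[G] \to \zz_p[G/H]$. It is spanned by the elements $(h-1)g$ with $h \in H$ and $g \in G$. Set $\Delta = I(G)$ and $J = I(A)$. The standard isomorphism $\Delta/\Delta^2 \simeq \ad{X}$ says that, for $\alpha \in \zz_p[G]$,
\begin{equation}
\label{eqSquare}
\alpha - \aug(\alpha) \in \Delta^2 \quad \text{if and only if} \quad \sum_{g \in G} \alpha_g \, \ad{g} = 0.
\end{equation}
The ring $\zz_p[G]$ is local, so all of its elements of augmentation $1$ are units. Hence
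$$K = 1 + J \quad \text{and} \quad W = \{ w \in \zz_p[G] \mid \overline{w} \in \uu_2(\zz[X]) \}$$
are groups normalized by $G$. Every commutator of units lies in $K$, and $K \subseteq W \subseteq 1 + \Delta^2$ by (\ref{eqSquare}). By Lemma~\ref{lemCSW},
$$\uu_1(\zz[G]) \subseteq GW \quad \text{and} \quad GW/K \simeq X \times \uu_2(\zz[X]).$$
We stress that an element of $W$ may have $p$-adic coefficients, while its image must be a unit of $\zz[X]$.

Both theorems will be deduced from the next criterion.

\begin{prop}
\label{propCrit}
Suppose that there is a group homomorphism $\psi : K \to A$ with the following properties.
\begin{itemize}
\item[(a)] $\psi(a) = a$ for $a \in A$, and $\psi(1 + I(\gamma_i)) \subseteq \gamma_i$ for $i \geq 2$.
\item[(b)] $\psi(g k g^{-1}) = g \psi(k) g^{-1}$ for $g \in G$ and $k \in K$.
\item[(c)] Each $v \in \uu_2(\zz[X])$ has a preimage $s \in W$ such that $[u,s] \in \ker(\psi)$ for all $u \in G \cup W$.
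\end{itemize}
Then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{prop}

\begin{proof}
Let $N_0 = \ker(\psi)$. By (a), $K = N_0 A$ and $N_0 \cap G = N_0 \cap A = 1$. Choose a basis of $\uu_2(\zz[X])$ and let $s_1, \ldots, s_r$ be preimages of its elements as in (c). The group $GW$ is generated by $N_0$, $G$ and the $s_j$. By (c), we have $\psi(s_j k s_j^{-1}) = \psi(k)$ for $k \in K$. Together with (b), this shows that $N_0$ is normal in $GW$.

By (c) again, the images of the $s_j$ in $GW/N_0$ are central. Passing to $GW/K$, we see that they form a basis of a free abelian group which meets the image of $G$ trivially. Therefore $N = \langle N_0, s_1, \ldots, s_r \rangle$ is a normal complement of $G$ in $GW$, and $N/N_0$ is torsion-free. It follows that $N \cap \uu_1(\zz[G])$ is a normal complement of $G$ in $\uu_1(\zz[G])$.

Suppose that this complement contains a torsion unit $u \neq 1$. Then $u \in N_0$. Take $i$ and $g$ from Lemma~\ref{lemTors}. Since $u \in K$, we have $i \geq 2$. Now $u \in g(1 + I(\gamma_{i+1}))$, so (a) gives $1 = \psi(u) \in g\gamma_{i+1}$. This contradicts the choice of $g$.
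\end{proof}

\section{$*$-invariant Units and Division by $2$}
\label{sec3}

Throughout this section, $X$ is a finite abelian $2$-group and $\Delta$ is the augmentation ideal of $\zz_2[X]$. Tensor products are taken over $\zz_2$. For an integer $j$, let $\sigma_j$ be the endomorphism of $\qq_2[X]$ induced by $x \mapsto x^j$. It is an automorphism when $j$ is odd, and $\sigma_{-1}$ is the involution $*$.

For $\alpha \in \zz_2[X]$ we have $\alpha^2 \equiv \sigma_2(\alpha) \pmod{2}$. This congruence is the reason why the logarithm
$$\Gamma(u) = \log(u) - \tfrac{1}{2} \sigma_2(\log(u)), \quad u \in \zz_2[X]^{\times},$$
has integral coefficients. Its kernel and image are known.

\begin{thm}[{\cite[Theorem~6.6 and Chapter~7]{Oli}}]
\label{thmOli}
The map $\Gamma$ is a homomorphism from $\zz_2[X]^{\times}$ to the additive group $\zz_2[X]$. Its kernel is the torsion subgroup $\pm X$. Its image consists of all $\beta$ such that $\aug(\beta) \in 2\zz_2$ and $\sum_x \beta_x \, \ad{x} = 0$.
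\end{thm}

Since $\aug(\Gamma(u)) = \frac{1}{2}\log(\aug(u))$, the element $\Gamma(u)$ has augmentation $0$ exactly when $\aug(u) = \pm 1$. By (\ref{eqSquare}), the units of augmentation $\pm 1$ form the group $\pm X \times (1 + \Delta^2)$. Hence Theorem~\ref{thmOli} and (\ref{eqSquare}) give an isomorphism
\begin{equation}
\label{eqLog}
\Gamma : 1 + \Delta^2 \overset{\simeq}{\longrightarrow} \Delta^2,
\end{equation}
which commutes with $\sigma_j$ for every odd $j$. For a group element $x$, we write
$$\tau(x) = x + x^{-1} - 2 = x^{-1}(x-1)^2.$$
Let $S$ be the $\zz_2$-span of all $\tau(x)$ with $x \in X$. It consists of $*$-invariant elements of $\Delta^2$.

We now combine (\ref{eqLog}) with $*$-invariance and with the norm relation, which appears for $\zz[C_p]$ in \cite[Section~5]{KuoSun}. For earlier uses of $p$-adic logarithms in the study of units over abelian $p$-groups, see \cite{HoeRit}.

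\begin{lem}
\label{lemGalois}
For each $v \in \uu_2(\zz[X])$, there is a $*$-invariant $f \in 1 + \Delta^2$ such that $v = \sigma_5(f) f^{-1}$.
\end{lem}

\begin{proof}
Let $e$ be the exponent of $X$ and put $N(v) = \prod_j \sigma_j(v)$, where $j$ runs over $(\zz/e\zz)^{\times}$. For each character $\chi$ of $X$, the number $\chi(N(v))$ is the norm of the unit $\chi(v)$ from the $e$-th cyclotomic field to $\qq$, so it is $\pm 1$. Thus $N(v)^2 = 1$. Since $N(v)$ lies in the torsion-free group $\uu_2(\zz[X])$, we get $N(v) = 1$. Therefore $\sum_j \sigma_j(\Gamma(v)) = 0$. In other words, if $C$ is the set of generators of a cyclic subgroup $\langle x \rangle$ of $X$, then the coefficients of $\Gamma(v)$ on $C$ add up to $0$.

Let $\Gamma_C$ be the part of $\Gamma(v)$ supported on $C$. If $x^2 = 1$, then $C = \{x\}$ and $\Gamma_C = 0$. If $x$ has order $2^k \geq 4$, then $C$ consists of the distinct elements $x^{\pm 5^i}$ with $0 \leq i < 2^{k-2}$. By Lemma~\ref{lemCSW}, $\Gamma(v)$ is $*$-invariant. So there are $b_i \in \zz_2$ with $\sum_i b_i = 0$ and
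$$\Gamma_C = \sum_i b_i \big(x^{5^i} + x^{-5^i}\big) = \sum_i b_i (\sigma_5^i - 1)(\tau(x)) \in (\sigma_5 - 1) S.$$
The sets $C$ partition $X$, so $\Gamma(v) = \sigma_5(\beta) - \beta$ for some $\beta \in S$. By (\ref{eqLog}), $\beta = \Gamma(f)$ for some $f \in 1 + \Delta^2$. The injectivity in (\ref{eqLog}) gives $f^* = f$ and $v = \sigma_5(f) f^{-1}$.
\end{proof}

Let $f \in \zz_2[X]$ have augmentation $1$. For $z \in X$, we define
$$\omega_z(f) = \sum_{xy = z} f_x \, (f^{-1})_y \, \ad{x} \; \in \ad{X}.$$
These are the coefficients of the logarithmic derivative of $f$.

\begin{lem}
\label{lemOmega}
Let $f, f' \in \zz_2[X]$ have augmentation $1$ and let $z \in X$.
\begin{itemize}
\item[(i)] $\omega_z(f f') = \omega_z(f) + \omega_z(f')$.
\item[(ii)] $\omega_{z^j}(\sigma_j(f)) = j \, \omega_z(f)$ for odd $j$. In particular, $\omega_{z^{-1}}(f) = -\omega_z(f)$ if $f^* = f$.
\item[(iii)] If $f \in 1 + \Delta^2$, then $\sum_{z} \ad{z} \otimes \omega_z(f) = \sum_{x} f_x \, \ad{x} \otimes \ad{x}$.
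\end{itemize}
\end{lem}

\begin{proof}
The linear map $d : \zz_2[X] \to \ad{X} \otimes \zz_2[X]$ with $d(x) = \ad{x} \otimes x$ is a derivation, and $d(f) f^{-1} = \sum_z \omega_z(f) \otimes z$. This gives (i). Part (ii) follows from the definition on replacing $x, y$ by $x^j, y^j$. The left side of (iii) equals
$$\sum_{x,y} f_x \, (f^{-1})_y \, (\ad{x} + \ad{y}) \otimes \ad{x}.$$
Here $\sum_y (f^{-1})_y = 1$, and $\sum_x f_x \, \ad{x} = 0$ by (\ref{eqSquare}). So (iii) follows.
\end{proof}

If $x$ runs over one element from each set $\{x, x^{-1}\}$ with $x \neq 1$, then the $\tau(x)$ form a basis of $S$. Hence there is a $\zz_2$-linear map
$$q : S \to \ad{X} \otimes \ad{X} \quad \text{with} \quad q(\tau(x)) = \ad{x} \otimes \ad{x} \quad \text{for all } x \in X.$$
For $v \in 1 + S$, Lemma~\ref{lemOmega}(iii) reads $\sum_z \ad{z} \otimes \omega_z(v) = 2 q(v-1)$. This is the identity that we have to divide by $2$. The element $\ad{z}/2$ usually does not exist, and we replace it as follows.

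Fix a generator of each cyclic subgroup of $X$. Given $z \in X$, let $z_0$ be the fixed generator of $\langle z \rangle$, write $z = z_0^j$ with $j$ odd, and put
$$\ell(z) = \frac{j - j^{-1}}{2} \, \ad{z_0},$$
where $j^{-1}$ is taken in $\zz_2$. Another odd exponent $j'$ with $z = z_0^{j'}$ changes the coefficient by $(j' - j)(1 + (jj')^{-1})/2 \in (j' - j)\zz_2$, which annihilates $\ad{z_0}$. So $\ell : X \to \ad{X}$ is well defined. It satisfies
\begin{equation}
\label{eqOdd}
\ell(z^{-1}) = -\ell(z) \quad \text{for all } z, \qquad \ell(z) = 0 \quad \text{if } z^2 = 1,
\end{equation}
where for the second equation we take $j = 1$. Moreover,
\begin{equation}
\label{eqTwelve}
5\,\ell(z^5) - \ell(z) = \Big( \frac{25 j - j^{-1}}{2} - \frac{j - j^{-1}}{2} \Big) \ad{z_0} = 12 \, \ad{z}.
\end{equation}

\begin{prop}
\label{propHalf}
If $v \in \uu_2(\zz[X])$, then $v - 1 \in S$ and
$$\sum_{z \in X} \ell(z) \otimes \omega_z(v) = q(v-1).$$
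\end{prop}

\begin{proof}
Write $v = \sigma_5(f) f^{-1}$ as in Lemma~\ref{lemGalois}. By Lemma~\ref{lemOmega} and (\ref{eqTwelve}),
\begin{equation}
\label{eqLeft}
\sum_{z} \ell(z) \otimes \omega_z(v) = \sum_{z} \big( 5\,\ell(z^5) - \ell(z) \big) \otimes \omega_z(f) = 12 \sum_{x \in X} f_x \, \ad{x} \otimes \ad{x}.
\end{equation}

We turn to $v - 1 = (\sigma_5(f) - f) f^{-1}$. Let $R$ contain one element from each pair $\{x, x^{-1}\}$ with $x^2 \neq 1$. Since $f^* = f$ and $\sigma_5$ fixes the elements of order at most $2$, we have
$$\sigma_5(f) - f = \sum_{x \in R} f_x \, \delta_x, \quad \text{where } \delta_x = \tau(x^5) - \tau(x).$$
The element $f^{-1} - 1$ is $*$-invariant of augmentation $0$. So it is a linear combination of elements $\tau(y)$ and of elements $y - 1$ with $y^2 = 1$. Direct multiplication gives
\begin{align*}
\tau(x) \tau(y) &= \tau(xy) + \tau(xy^{-1}) - 2\tau(x) - 2\tau(y), \\
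\tau(x) (y-1) &= \tau(xy) - \tau(x) - \tau(y) \qquad \text{if } y^2 = 1.
\end{align*}
Both products lie in $S$, so $v - 1 \in S$. The map $q$ sends the first product to $0$ and the second to $\ad{x} \otimes \ad{y} + \ad{y} \otimes \ad{x}$. Thus $q(\delta_x \tau(y)) = 0$ for all $y$, and for $y^2 = 1$ we get
$$q(\delta_x (y-1)) = 4 (\ad{x} \otimes \ad{y} + \ad{y} \otimes \ad{x}) = 0.$$
It follows that $q(\delta_x f^{-1}) = q(\delta_x) = 24 \, \ad{x} \otimes \ad{x}$. Therefore
$$q(v-1) = 24 \sum_{x \in R} f_x \, \ad{x} \otimes \ad{x} = 12 \sum_{x \in X} f_x \, \ad{x} \otimes \ad{x},$$
because $f_x = f_{x^{-1}}$ and the terms with $x^2 = 1$ are annihilated by $12$. This agrees with (\ref{eqLeft}).
\end{proof}

\section{Commutators and the Proof of Theorem \ref{thmA}}
\label{sec4}

Let $G$ be a finite $2$-group of class at most three, and keep the notation of Section~\ref{sec2} with $p = 2$. Then $\gamma_3$ is central and $A$ is abelian. Outside the group ring, we write $A$ additively and regard it as a $\zz_2$-module. Since $\gamma_4 = 1$, the formulas
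$$\langle \ad{g}, a \rangle = [g,a] \quad \text{and} \quad T(\ad{g}, \ad{h}, \ad{k}) = [g,[h,k]] \qquad (g,h,k \in G, \; a \in A)$$
define a bilinear map $\ad{X} \times A \to \gamma_3$ and a trilinear map $\ad{X} \times \ad{X} \times \ad{X} \to \gamma_3$. We have $\langle \ad{g}, a \rangle = 0$ for $a \in \gamma_3$.

Choose a preimage $t_x \in G$ of each $x \in X$, and let $\ell$ be the function of Section~\ref{sec3}. The elements $(a-1)t_x$ with $1 \neq a \in A$ and $x \in X$ form a basis of $J$. Let $\varphi : J \to A$ be the $\zz_2$-linear map which sends $(a-1)t_x$ to $a - \langle \ell(x), a \rangle$. This expression is additive in $a$, and $(a-1) b t_x = (ab-1)t_x - (b-1)t_x$ for $b \in A$. Hence
\begin{equation}
\label{eqPhi}
\varphi((a-1)g) = a - \langle \ell(\overline{g}), a \rangle \quad \text{for all } a \in A, \; g \in G.
\end{equation}
Without the term containing $\ell$, this is the classical map of A. Whitcomb \cite{Whi}. We define
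$$\psi : K \to A, \quad \psi(k) = \varphi(k-1).$$

\begin{lem}
\label{lemPsi}
The map $\psi$ is a group homomorphism which satisfies conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{propCrit}.
\end{lem}

\begin{proof}
The ideal $J^2$ is spanned by the elements $(a-1)bg - (a-1)g$ with $a, b \in A$ and $g \in G$. So $\varphi(J^2) = 0$ by (\ref{eqPhi}), and $\psi$ is a homomorphism. Condition (a) follows from (\ref{eqPhi}) and $\ell(1) = 0$. For (b), let $m = (a-1)h$ with $a \in A$ and $h \in G$. Since $g a g^{-1}$ is congruent to $a$ modulo $\gamma_3$, we have
$$\varphi(g m g^{-1}) = g a g^{-1} - \langle \ell(\overline{h}), a \rangle.$$
This equals $g \varphi(m) g^{-1}$ because $\gamma_3$ is central. Such elements $m$ span $J$, so (b) holds.
\end{proof}

To verify condition (c), we compute $\psi$ on an arbitrary commutator.

\begin{lem}
\label{lemComm}
If $u, w \in \zz_2[G]$ have augmentation $1$, then
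$$\psi([u,w]) = \sum_{g,h \in G} u_g w_h \, [g,h] \; - \sum_{x,y \in X} T\big(\ell(xy), \, \omega_x(\overline{u}), \, \omega_y(\overline{w})\big).$$
\end{lem}

\begin{proof}
From $gh - hg = ([g,h] - 1)hg$, we obtain
$$[u,w] - 1 = (uw - wu) u^{-1} w^{-1} = \sum_{g,h,g',h'} u_g w_h (u^{-1})_{g'} (w^{-1})_{h'} \, ([g,h] - 1) \, h g g' h'.$$
By (\ref{eqPhi}), $\varphi$ sends $([g,h]-1) h g g' h'$ to $[g,h] - T(\ell(xy), \ad{g}, \ad{h})$, where $x = \overline{gg'}$ and $y = \overline{hh'}$. The terms $[g,h]$ give the first sum, since $u^{-1}$ and $w^{-1}$ have augmentation $1$. Collecting the remaining terms according to $x$ and $y$ gives the second sum.
\end{proof}

\begin{prop}
\label{propLift}
The map $\psi$ satisfies condition \textup{(c)} of Proposition~\ref{propCrit}.
\end{prop}

\begin{proof}
Let $v \in \uu_2(\zz[X])$. By Proposition~\ref{propHalf}, there are $c_x \in \zz_2$ such that
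\begin{equation}
\label{eqV}
v = 1 + \sum_{x} c_x \tau(x) \quad \text{and} \quad \sum_{x} c_x \, \ad{x} \otimes \ad{x} = \sum_{y} \ell(y) \otimes \omega_y(v).
\end{equation}
We take the $*$-invariant preimage
$$s = 1 + \sum_{x} c_x (t_x + t_x^{-1} - 2) \in W.$$
For $g, t \in G$, the identity $1 = [g, t t^{-1}] = [g,t] \cdot t [g,t^{-1}] t^{-1}$ becomes
$$[g,t] + [g,t^{-1}] = T(\ad{t}, \ad{g}, \ad{t})$$
in additive notation. Apply the linear map $\xi \otimes \eta \mapsto T(\xi, \ad{g}, \eta)$ to the second equation in (\ref{eqV}). We find that
\begin{equation}
\label{eqKey}
\sum_{h \in G} s_h \, [g,h] = \sum_{x} c_x \, T(\ad{x}, \ad{g}, \ad{x}) = \sum_{y} T\big(\ell(y), \ad{g}, \omega_y(v)\big) \quad \text{for all } g \in G.
\end{equation}

First let $u = g \in G$. Then $\omega_1(\overline{g}) = \ad{g}$ and $\omega_x(\overline{g}) = 0$ for $x \neq 1$. By (\ref{eqKey}), the two sums in Lemma~\ref{lemComm} with $w = s$ are equal. Thus $\psi([g,s]) = 0$.

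Now let $u \in W$. We claim that both sums in Lemma~\ref{lemComm} with $w = s$ vanish. The right side of (\ref{eqKey}) is linear in $\ad{g}$, and $\sum_g u_g \, \ad{g} = 0$ by (\ref{eqSquare}). So the first sum is $0$. In the second sum, the terms with $(xy)^2 = 1$ are $0$ by (\ref{eqOdd}). The other terms fall into pairs indexed by $(x,y)$ and $(x^{-1}, y^{-1})$. Both $\overline{u}$ and $v$ are $*$-invariant by Lemma~\ref{lemCSW}. Hence, by (\ref{eqOdd}) and Lemma~\ref{lemOmega}(ii), each of the three arguments of $T$ changes sign within such a pair, and the two terms cancel. Thus $\psi([u,s]) = 0$.
\end{proof}

We can now return to an arbitrary nilpotent group.

\begin{thm}
If $G$ is a finite nilpotent group of class at most three, then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemSylow}, we may assume that $G$ is a $p$-group. For $p = 2$, Lemma~\ref{lemPsi} and Proposition~\ref{propLift} verify the hypotheses of Proposition~\ref{propCrit}. For odd $p$, the group $G'$ is abelian and $G/G'$ is abelian of odd order, so the theorem of Cliff, Sehgal and Weiss quoted as (iv) in Section~\ref{sec1} applies. This case is also contained in Theorem~\ref{thmOdd} below.
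\end{proof}

\begin{remk*}
The two sides of Proposition~\ref{propHalf} need not be zero. If $X = \langle x \rangle$ has order $16$, then $v = 1 - \tau(x) + \tau(x^4) + \tau(x^5)$ lies in $\uu_2(\zz[X])$, with inverse
$$1 + \tau(x) - \tau(x^2) - 2\tau(x^3) + \tau(x^4) + \tau(x^5) + \tau(x^6) - \tau(x^8),$$
and $q(v-1) = 40 \, \ad{x} \otimes \ad{x} \neq 0$. Also, $*$-invariance alone does not imply the proposition. Its formula fails for the $2$-adic unit $1 + \tau(x)$, since $q(\tau(x)) = \ad{x} \otimes \ad{x}$ while $\ell$ takes values in $4\ad{X}$. The norm relation in Lemma~\ref{lemGalois} is what excludes such units.
\end{remk*}

\section{A Proof for Groups of Odd Order}
\label{sec5}

This section proves Theorem~\ref{thmB}. Let $p$ be an odd prime, let $G$ be a finite $p$-group with $[\gamma_2, \gamma_3] = 1$, and keep the notation of Section~\ref{sec2}. Each $g \in G$ has a unique square root $g^{1/2}$, which is a power of $g$.

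By assumption, $\gamma_3$ is central in $A$. Thus $A$ has class at most two, and for $a, b \in A$ the commutator $[a,b]$ depends only on the classes of $a$ and $b$ modulo $\gamma_3$. In particular, $A'$ is central in $G$. Following R. Baer \cite{Bae}, we make the set $A$ into an abelian group by $a + b = ab[a,b]^{-1/2}$. The commutator is biadditive for this addition, and
$$ab = a + b + \tfrac{1}{2}[a,b], \quad a^{-1} = -a, \quad aba = 2a + b, \quad b a b^{-1} = a + [b,a].$$
Subgroups of $A$ are closed under the addition. Conjugation $g \cdot a = g a g^{-1}$ makes $A$ into a $\zz_p[G]$-module on which $\gamma_3$ acts trivially.

We twist Whitcomb's map by square roots. For abelian $A$, the idea of combining square roots with $*$-invariance goes back to \cite{CSW}.

\begin{lem}
\label{lemExist}
There is a $\zz_p$-linear map $\varphi : J \to A$ such that
$$\varphi((a-1)g) = g^{-1/2} \cdot a \quad \text{for all } a \in A, \; g \in G.$$
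\end{lem}

\begin{proof}
For $t \in G$ and $g \in At$, put $\varphi_t(g) = t^{-1/2} g \, t^{-1/2} \in A$. If $t' \in At$, then $(t')^{-1/2} = c \, t^{-1/2} = t^{-1/2} c'$ for some $c, c' \in A$. These two elements are conjugate in $G$, so $c' = cd$ with $d \in \gamma_3$. Hence
$$\varphi_{t'}(g) = c \, \varphi_t(g) \, c d = \varphi_t(g) + 2c + d,$$
and $\varphi_{t'} - \varphi_t$ is constant on $At$.

Choose a representative in each coset of $A$, and let $t(g)$ be the representative of $Ag$. For $m \in J$, define $\varphi(m) = \sum_g m_g \, \varphi_{t(g)}(g)$. The coefficients of $m$ add up to $0$ on each coset, so $\varphi$ does not depend on the representatives. Taking $g$ as the representative of $Ag$, we obtain $\varphi(ag - g) = \varphi_g(ag) - \varphi_g(g) = g^{-1/2} \cdot a$.
\end{proof}

\begin{lem}
\label{lemProp}
Let $m, m' \in J$.
\begin{itemize}
\item[(i)] $\varphi(g m g^{-1}) = g \cdot \varphi(m)$ for $g \in G$, and $\varphi(m^*) = -\varphi(m)$.
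\item[(ii)] $\varphi(m m') = \frac{1}{2}[\varphi(m), \varphi(m')]$.
\item[(iii)] If $s, \alpha \in \zz_p[G]$ and $s^* = s$, then $\varphi(s\alpha - \alpha s) = 0$.
\item[(iv)] If $\varphi(m) = 0$ and $w \in 1 + \Delta^2$, then $\varphi(mw) = 0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By linearity, we may take $m = (a-1)h$ with $a \in A$ and $h \in G$. Then
$$\varphi(g m g^{-1}) = (g h g^{-1})^{-1/2} g \cdot a = g h^{-1/2} \cdot a.$$
Also $m^* = (h^{-1} a^{-1} h - 1) h^{-1}$, so $\varphi(m^*) = h^{1/2} h^{-1} \cdot (-a) = -\varphi(m)$.

(ii) Both sides are bilinear, so we may take $m = (a-1)h$ and $m' = (b-1)k$. With $b_1 = h b h^{-1}$, we have
$$m m' = \big( (a b_1 - 1) - (a-1) - (b_1 - 1) \big) hk.$$
Thus $\varphi(m m') = (hk)^{-1/2} \cdot \frac{1}{2}[a,b_1] = \frac{1}{2}[a,b]$. This is the claim, since $\varphi(m) \equiv a$ and $\varphi(m') \equiv b$ modulo $\gamma_3$.

(iii) As $p$ is odd, the elements $g + g^{-1}$ span the $*$-invariant elements of $\zz_p[G]$. So we may take $s = g + g^{-1}$ and $\alpha = h$ with $g, h \in G$. Put $H = \langle g,h \rangle$ and $c = [g,h]$. The group $H'$ is generated by $c$ and $\gamma_3(H)$, so it is abelian. Hence $H$ acts on $H'$ through the abelian group $H/H'$. Now
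$$s\alpha - \alpha s = (c - 1) hg + (g^{-1} c^{-1} g - 1) h g^{-1},$$
and $\varphi$ sends this element to $h^{-1/2} g^{-1/2} \cdot c - h^{-1/2} g^{1/2} g^{-1} \cdot c = 0$.

(iv) Choose a positive integer $n$ such that $g^n = g^{-1/2}$ for all $g \in G$, and put $\nu = n(n+1)/2$. We will show that
\begin{equation}
\label{eqRight}
\varphi(mw) = \Big( \sum_{k \in G} w_k k^n \Big) \cdot \varphi(m) \quad \text{for all } m \in J,
\end{equation}
which implies (iv). Again we may take $m = (a-1)h$. In the group $G/\gamma_3$, of class at most two, we have $(hk)^n = k^n h^n [h,k]^{\nu}$. Since $\gamma_3$ acts trivially on $A$ and $A'$ is central in $G$, it follows that
$$\varphi(mk) = (hk)^n \cdot a = k^n \cdot \varphi(m) + \nu \, [[h,k],a].$$
The last term is a linear function of $\ad{k}$, and $\sum_k w_k \, \ad{k} = 0$ by (\ref{eqSquare}). Multiplying by $w_k$ and summing over $k$ gives (\ref{eqRight}).
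\end{proof}

\begin{thm}
\label{thmOdd}
If $G$ is a finite nilpotent group of odd order with $[\gamma_2(G), \gamma_3(G)] = 1$, then $G$ has a torsion-free normal complement in $\uu_1(\zz[G])$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemSylow}, we may assume that $G$ is a $p$-group. Define $\psi : K \to A$ by $\psi(k) = \varphi(k-1)$, with $\varphi$ as in Lemma~\ref{lemExist}. For $k, k' \in K$, Lemma~\ref{lemProp}(ii) gives
$$\psi(k k') = \psi(k) + \psi(k') + \tfrac{1}{2}[\psi(k), \psi(k')] = \psi(k)\psi(k').$$
So $\psi$ is a homomorphism for the original multiplication of $A$. Condition (a) of Proposition~\ref{propCrit} follows from the formula in Lemma~\ref{lemExist}, and condition (b) follows from Lemma~\ref{lemProp}(i).

It remains to check (c). Let $v \in \uu_2(\zz[X])$ and take any preimage $w \in W$. Since $v^* = v$, the $*$-invariant element $s = (w + w^*)/2$ is also a preimage of $v$. For $g \in G$, the element $m = g s g^{-1} - s$ of $J$ is $*$-invariant. Then $2\varphi(m) = 0$ by Lemma~\ref{lemProp}(i), and so $\varphi(m) = 0$. For $u \in W$, we have $\varphi(us - su) = 0$ by Lemma~\ref{lemProp}(iii). Finally,
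$$[g,s] - 1 = m s^{-1} \quad \text{and} \quad [u,s] - 1 = (us - su) u^{-1} s^{-1},$$
where $s^{-1}$ and $u^{-1} s^{-1}$ lie in $W \subseteq 1 + \Delta^2$. By Lemma~\ref{lemProp}(iv), both $[g,s]$ and $[u,s]$ lie in $\ker(\psi)$. Proposition~\ref{propCrit} now gives the complement.
\end{proof}

Our arguments do not decide whether every $2$-group of class four has a normal complement.

\end{document}
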